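\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,booktabs,fullpage}
\usepackage[round]{natbib}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{defn}{Definition}
\newtheorem{rem}{Remark}

\begin{document}
\title{Taking the long way round: policy iteration with a distant horizon}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Patience can be expensive. Take a Markov decision process with $n$ states, $m$ actions and discount factor $\gamma$, and let $H=1/(1-\gamma)$. Howard's policy iteration is known to stop within $O(mH\log H)$ steps, and the simplex method with Dantzig's rule within $O(nmH\log H)$. This paper shows that both bounds are tight up to powers of $\log H$. Howard's rule can take $\Omega(mH/\log^3H)$ steps, and Dantzig's rule can take $\Omega(nmH)$. It also settles Scherrer's conjecture that Dantzig's rule can need order $nm$ steps at a fixed discount factor. The conjecture is true exactly when $\gamma>1/2$.
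\end{abstract}

\newpage
\begin{quote}
\emph{\footnotesize ``Now, here, you see, it takes all the running you can do, to keep in the same place.''}
\begin{flushright}\footnotesize Through the Looking-Glass, Lewis Carroll, 1871\end{flushright}
\end{quote}

There is an obvious way to improve a plan. Work out what it is worth, look for decisions that would be better given those valuations, change them, and start again. This is policy iteration, one of the standard ways of solving a dynamic programme. Its main rival, value iteration, slows down as the decision maker becomes more patient. Policy iteration is often recommended for just that case, because it accounts for the whole infinite future at every step.

The theory has never confirmed this advantage. Write $H=1/(1-\gamma)$ for the horizon implied by a discount factor $\gamma$. With $n$ states and $m$ actions in total, the best known polynomial guarantee is $O(mH\log H)$ steps when all states are revised together (Howard's rule). It is $O(nmH\log H)$ steps when only the most promising state is revised (Dantzig's rule). Both get their factor of $H$ from a contraction argument, much like the one for value iteration. It has been an open question whether that factor is a feature of the algorithms or only of the argument.

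I show that it is a feature of the algorithms. Howard's rule can need $\Omega(H/\log H)$ steps, just to reach a fixed accuracy, on a problem with only $O(\log H)$ states. These problems can be lined up so that each starts only once its predecessor has been running for that long. This gives a lower bound of $\Omega(mH/\log^3H)$. So the size of the problem and the length of the horizon multiply.

I then turn to Dantzig's rule, where the lower bound is $\Omega(nmH)$. This is within a single factor of $\log H$ of the guarantee. It holds for every $\gamma>1/2$, and so proves a conjecture of \citet{scherrer} on that range. The conjecture fails everywhere else. When $\gamma\le1/2$, Dantzig's rule never returns to an action it has dropped, and so stops within $m-n$ steps.

Both lower bounds exploit one distinction. A policy is a weighted network, and revising a decision reroutes one state's links. The algorithms rank a revision by its immediate effect. But its full effect also depends on how often the network leads back to that state. So a large improvement can be made to look small, and then be kept waiting behind many minor ones. Discounting limits the disguise to a factor of $H$. The work lies in using almost all of that allowance.

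\subsection*{Related Literature}

Policy iteration is due to \citet{howard}. \citet{ye} proved that both rules are strongly polynomial for a fixed discount factor. \citet{hmz} improved the bound for Howard's rule, and \citet{scherrer} obtained the two bounds quoted above.\footnote{\citet{ag} independently found a similar improvement for Howard's rule in a more general setting.} Scherrer also discusses whether they are tight. He reports, citing \citet{hansen}, that the linear dependence on $m$ is necessary for Howard's rule. He leaves open whether the dependence on $H$ can be improved. And he conjectures that Dantzig's rule has complexity proportional to $nm$ at a fixed discount factor. \citet{ashutosh} later note the absence of lower bounds in terms of the discount factor.

A second strand proves exponential lower bounds when the discount factor is unrestricted. Building on \citet{friedmann}, \citet{fearnley} makes Howard's rule run a binary counter without discounting. \citet{hdj} show that this survives when $\gamma$ is close enough to one. Recently, \citet{zy} obtained an exponential bound with deterministic transitions and two actions per state. These results show that some dependence on $H$ is unavoidable, but they do not identify it. For example, the horizon in \citet{zy} is at least $4^n$, and their bound amounts to $H^c$ for some $c<1/200$.

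My construction for Howard's rule is closest to Fearnley's. I take three ideas from him and from Friedmann: the binary counter, actions whose benefit is hidden by a self-loop, and a ``deceleration lane'' of small improvements that decides when those actions get taken. What is new is a counter that works with a horizon only logarithmically larger than its running time, and which can be run in series.

For Dantzig's rule, I use a ladder of choosing and averaging states of the kind introduced by \citet{mc} for other switching rules. Scaling down gains to control the order of Dantzig's switches also appears in \citet{fs}. I add a calibration that loses only a constant factor to discounting, and a pair of states that restarts the same ladder order $m$ times.

Section~\ref{sec:model} describes the problem and the two rules. Section~\ref{sec:howard} treats Howard's rule and Section~\ref{sec:dantzig} treats Dantzig's. Section~\ref{sec:conclusion} concludes. Proofs follow the references.

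\section{Model}\label{sec:model}

A Markov decision process (MDP) has $n$ states and a discount factor $\gamma\in(0,1)$. Each state has its own non-empty set of actions, and there are $m$ actions in total. An action $a$ has a reward $r_a$ and a row vector of \emph{weights} $W_a$, equal to $\gamma$ times its transition probabilities.

It is convenient to allow any non-negative weights that sum to \emph{at most} $\gamma$. The shortfall goes to one extra absorbing state with zero reward. All my counts of states and actions include it.

A \emph{policy} $\pi$ picks one action at each state. Stacking these gives a vector $r^\pi$ and a matrix $W^\pi$. The \emph{value} of the policy is
\[
v^\pi=(I-W^\pi)^{-1}r^\pi=\sum_{k\ge0}(W^\pi)^k r^\pi .
\]
The \emph{gain} of an action $a$ at state $s$ is $r_a+W_av^\pi-v^\pi(s)$. An action in use has zero gain. A policy is optimal if and only if no action has positive gain, and its value $v^*$ is then at least $v^\pi$ at every state, for every $\pi$ \citep{puterman}.

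\begin{defn}[Switching rules]
In one step of \emph{Howard's rule}, every state that has an action with positive gain switches to an action with the largest gain at that state. In one step of \emph{Dantzig's rule}, a single switch is made, to an action with the largest gain in the whole MDP. Both rules stop when no gain is positive.
\end{defn}

Dantzig's rule is the usual simplex method applied to the linear programme for the MDP \citep{ye}. The following standard identity links gains to changes in value.

\begin{rem}\label{rem:switch}
Suppose a step leads from $\pi$ to $\pi'$, and let $g(s)$ be the gain of $\pi'(s)$ under $\pi$. Then $v^{\pi'}-v^\pi=(I-W^{\pi'})^{-1}g\ge g\ge0$. In particular, values never fall.
\end{rem}

\noindent\textbf{Discussion.} The benchmarks are Theorems 3 and 4 of \citet{scherrer}. From any initial policy, the number of steps is at most
\begin{align}
(m-n)\lceil H\ln H\rceil &\qquad\text{for Howard's rule,}\label{eq:upperH}\\
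n(m-n)(1+2H\ln H) &\qquad\text{for Dantzig's rule.}\label{eq:upperD}
\end{align}
Remark~\ref{rem:switch} shows where slow examples must come from. The rows of $(I-W^{\pi'})^{-1}$ sum to at most $H$. So a switch can be worth up to $H$ times its gain, but no more. All the results below hold however ties are broken.

\section{Switching everywhere at once: Howard's Rule}\label{sec:howard}

The first result bounds how quickly Howard's rule can approach the optimum. I have not tried to optimise the constants.

\begin{prop}\label{prop:howard}
Let $H\ge12800$ and $L=\log_2H$. For every integer $M\ge1$ there is an MDP with discount factor $\gamma$, at most $7ML$ states, at most $20ML^2$ actions and rewards in $[-1,1]$, together with an initial policy $\pi_0$, such that the policies $\pi_t$ produced by Howard's rule satisfy
\[
\|v^*-v^{\pi_t}\|_\infty>60^{-M}\qquad\text{for all }t\le\frac{MH}{7200\,L}.
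\]
\end{prop}

The MDP consists of $M$ binary counters. Each bit is a state, which I call a gate, with one valuable action. That action mostly leads back to the gate itself, so its gain is small. Meanwhile the gate is offered a new minor improvement at every step, and keeps taking it. The lowest unset bit runs out of these first. It then takes its valuable action, which resets the bits below it and renews the supply of minor improvements.

The difficulty is that self-loops are costly under discounting. A gate whose action is worth $w$ minor improvements must loop for more than $w$ periods to hide it. For the top gates, the resulting loss is far larger than a minor improvement. So discounting cannot be treated as a small perturbation. Instead I build the loss into the counter, and pay for it by counting in base $2+1/\ell$ rather than base $2$, where $\ell$ is the number of bits. This widens the range of the counter by only a constant factor.

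Choosing $M$ to use up the available actions gives the worst case.

\begin{cor}\label{cor:howard}
Let $H\ge12800$ and $m\ge20\log_2^2H$. The largest number of steps that Howard's rule takes on MDPs with at most $m$ actions is
\[
\Omega\!\left(\frac{mH}{\log^3H}\right)\qquad\text{and}\qquad O(mH\log H),
\]
with absolute implied constants. Further, there is no upper bound of the form $O(m^bH^{c})$ with constants $b$ and $c<1$.
\end{cor}

\noindent\textbf{Discussion.} Proposition~\ref{prop:howard} also applies to approximate solutions. With rewards in $[-1,1]$, the usual contraction argument shows that $\lceil H\ln(2H/\varepsilon)\rceil$ steps of Howard's rule, or of value iteration, give values within $\varepsilon$ of $v^*$. For $\varepsilon\le1/60$, taking $M=\lfloor\log_{60}(1/\varepsilon)\rfloor$ shows that Howard's rule can need $\Omega(H\log(1/\varepsilon)/\log H)$ steps. So in the worst case, evaluating each policy exactly saves only logarithmic factors.

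It is easy to get such delays from a long line of states, where news travels one state per step. But that needs as many states as steps. Here $O(\log H\cdot\log(1/\varepsilon))$ states are enough.

\section{Switching one at a time: Dantzig's Rule}\label{sec:dantzig}

The guarantee for Dantzig's rule is larger by a factor of $n$. For this to be needed, a constant fraction of the states must keep changing their minds throughout the run. They can be made to do so.

\begin{prop}\label{prop:dantzig}
Let $\gamma>1/2$ and $m\ge n\ge20\log_2H$. There is an MDP with discount factor $\gamma$, at most $n$ states and at most $m$ actions, together with an initial policy, on which Dantzig's rule takes at least $nmH/320$ steps.
\end{prop}

Each factor comes from a separate part of the MDP. Two drivers share order $m$ actions, and take turns to overtake one another in value. Above them is a ladder with about $\log_2H$ levels. Each level has a pair of states that overtake one another twice as often as the pair below. At the top are order $n$ followers, who each choose between the final pair. Self-loops make the gains increase up the ladder, even though the differences in value shrink. So every follower responds to every change of lead before anything else can happen.

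The condition on $\gamma$ cannot be relaxed.

\begin{prop}\label{prop:impatient}
If $\gamma\le1/2$, then Dantzig's rule never returns to an action that it has dropped. So it takes at most $m-n$ steps on any MDP with $n$ states and $m$ actions.
\end{prop}

\noindent\textbf{Discussion.} The threshold has a simple source. Let $E$ be the largest shortfall of any state from its optimal value. Some action always has a gain of at least $(1-\gamma)E$. A state that is merely choosing between two neighbours, who will end up equally good, has a gain of at most $\gamma E$. It can only get strictly ahead in the queue when $\gamma>1-\gamma$. Together with \eqref{eq:upperD}, the two propositions show that the worst case at a fixed discount factor is of order $nm$ if and only if $\gamma>1/2$.

\section{Conclusion}\label{sec:conclusion}

The known guarantees for policy iteration have the right form. Up to powers of $\log H$, the worst case is $mH$ steps for Howard's rule and, when $\gamma>1/2$, $nmH$ steps for Dantzig's rule. Any substantially better guarantee must use more about the problem than these parameters.

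Some gaps remain. The upper and lower bounds differ by a factor of $\log^4H$ for Howard's rule and $\log H$ for Dantzig's. My examples for Howard's rule have $O(\log H)$ actions per state, so they do not determine what happens with very few states and very many actions. Both constructions also use random transitions. For Dantzig's rule this is essential, as \citet{py} give a bound that is independent of $H$ for deterministic problems. For Howard's rule, I do not know whether deterministic problems can force nearly linear growth in $H$ with so few states.

\newpage
\appendix
\section*{Proofs}

\begin{proof}[\textbf{Proof of Remark \ref{rem:switch}}]
We have $g=r^{\pi'}-(I-W^{\pi'})v^\pi=(I-W^{\pi'})(v^{\pi'}-v^\pi)$. Both rules give $g\ge0$, and the Neumann series gives $(I-W^{\pi'})^{-1}\ge I$ entry by entry.
\end{proof}

\noindent\textbf{The counter.} Let $H\ge12800$, and let $\ell$ be the largest integer with $800\ell^22^\ell\le H$. Then $2\le\ell\le L$. Since $(\ell+1)^2\le\frac94\ell^2$,
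\begin{equation}\label{eq:ell}
800\,\ell^22^\ell\le H<3600\,\ell^22^\ell .
\end{equation}
For $1\le i\le\ell+1$ define
\[
w_i=30\ell\,(2+1/\ell)^{i-1},\qquad S_i=w_1+\dots+w_i,\qquad P_i=w_i-15\ell,
\]
and let $S_0=0$. Summing the geometric series gives
\begin{equation}\label{eq:w}
w_i=(1+1/\ell)S_{i-1}+30\ell,\qquad P_i=(1+1/\ell)S_{i-1}+15\ell .
\end{equation}

A counter has \emph{chain states} $c_k$ for $-3\ell\le k\le\ell+1$, \emph{gates} $g_1,\dots,g_\ell$, and an \emph{input} $g_{\ell+1}$. The table lists its \emph{links}. Each carries a number of \emph{points}, which are a bookkeeping device and are not rewards. In the table, $1\le i\le\ell$ and $1\le j\le\ell+1$.

\begin{center}
\begin{tabular}{llll}
\toprule
Type & Link & Present when & Points\\
\midrule
(a) & $c_k\to c_{k+1}$ & $k\le\ell$ & $0$\\
(b) & $c_j\to g_j$ & always & $-P_j$\\
(c) & $c_k\to g_j$ & $k<j$ & $-P_j-8\ell-k$\\
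(d) & $g_i\to c_k$ & $k\ge-\ell-i$ & $-k$\\
(e) & $g_i\to g_j$ & $j\ne i$ & $-P_j-j-1$\\
slow & $g_i\to c_{i+1}$ & always & $w_i+P_i$\\
\bottomrule
\end{tabular}
\end{center}

Call types (a)--(e) \emph{ordinary}. To turn links into actions, define a potential
\[
\phi(c_k)=\ell+2-k+(1+1/\ell)\sum_{r=\max\{k,1\}}^{\ell}w_r,\qquad
\phi(g_j)=\phi(c_j)+P_j-1 .
\]
The \emph{length} of a link $s\to s'$ is $\phi(s)-\phi(s')$ minus its points.

\begin{lem}\label{lem:length}
Every ordinary link has length at least $1$. The slow link at $g_i$ has length $w_i/\ell$.
\end{lem}

\begin{proof}[\textbf{Proof of Lemma \ref{lem:length}}]
Type (a) has length $\phi(c_k)-\phi(c_{k+1})\ge1$. Type (b) has length $1$. Type (c) has length $\phi(c_k)-\phi(c_j)+1+8\ell+k\ge1$. For type (d), note that $\phi(c_k)-\phi(c_i)\le i-k+(1+1/\ell)S_{i-1}$. By \eqref{eq:w} and $k\ge-2\ell$, its length is
\[
P_i-1+\phi(c_i)-\phi(c_k)+k\ \ge\ 15\ell-1-i+2k\ \ge\ 10\ell-1 .
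\]
A type (e) link $g_i\to g_j$ is longer by $2$ than the type (d) link $g_i\to c_j$. The slow link has length $\phi(c_i)-\phi(c_{i+1})-1-w_i=w_i/\ell$.
\end{proof}

Let $\beta=\gamma^{8\ell}$. Every link is an action with zero reward. An ordinary link of length $\lambda$ puts weight $\beta^\lambda\le\gamma$ on its endpoint. The slow link at $g_i$ puts weight $1-\omega_i$ on $g_i$ and weight $\omega_i\beta^{w_i/\ell}$ on $c_{i+1}$, where
\[
\omega_i=\frac{1-\gamma}{1-\beta^{w_i/\ell}}\in(0,1).
\]
These two weights sum to $\gamma$. Each chain state and gate also has an \emph{exit}, which is an action with a small positive reward and no weights. The input has a single action. I specify the exits and the input in the proof of Proposition~\ref{prop:howard}.

Write $x=\ln(1/\gamma)$ and $y=\ln(1/\beta)=8\ell x$. We have $1/H\le x\le2/H$. Also $15\ell2^\ell\le w_\ell\le25\ell2^\ell$, because $(1+\frac1{2\ell})^{\ell-1}\le\sqrt e<5/3$. So \eqref{eq:ell} gives
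\begin{equation}\label{eq:range}
1/30\le w_\ell\,y\le1/2 .
\end{equation}

Suppose the input has value $z>0$ and every state of the counter has positive value. Define the \emph{score} $\sigma(s)$ by
\[
v(s)=z\,\beta^{\phi(s)-\sigma(s)} .
\]
The input has score $\phi(g_{\ell+1})=P_{\ell+1}$. The \emph{offer} of a link $s\to s'$ is its points plus $\sigma(s')$. Its \emph{surplus} is its offer minus $\sigma(s)$.

\begin{lem}\label{lem:gain}
(i) The gain of a link has the same sign as its surplus. In particular, a state's score equals the offer of the link it uses. (ii) Among the ordinary links at a state, a higher offer means a higher gain. (iii) At $g_i$, an ordinary link with surplus at least $1$ has a strictly higher gain than a slow link with surplus at most $2w_i$.
\end{lem}

\begin{proof}[\textbf{Proof of Lemma \ref{lem:gain}}]
If a link $s\to s'$ has length $\lambda$ and surplus $\Delta$, then $\beta^\lambda v(s')=v(s)\beta^{-\Delta}$. So its gain is $v(s)(\beta^{-\Delta}-1)$ if it is ordinary, and $\omega_iv(s)(\beta^{-\Delta}-1)$ if it is the slow link at $g_i$. This gives (i) and (ii). For (iii), use \eqref{eq:range}, the bound $1-\gamma\le x$, and the bounds $e^u-1\le2u$ and $1-e^{-u}\ge u/2$ on $[0,1]$:
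\[
\omega_i(\beta^{-2w_i}-1)\ \le\ \frac{x}{w_iy/(2\ell)}\cdot4w_iy\ =\ 8\ell x\ =\ y\ <\ \beta^{-1}-1. \qedhere
\]
\end{proof}

\noindent\textbf{The policies it visits.} A gate is \emph{closed} if it uses its slow link, and \emph{open} otherwise. For $B\subseteq\{1,\dots,\ell\}$, write
\[
B^+=B\cup\{\ell+1\},\qquad j=\min B^+,\qquad X_k=\sum_{r\in B,\ r\ge k}w_r,\qquad X=\sum_{r\in B}w_r .
\]
Note that $X_k=X$ for $k\le j$, and that $X_k\ge X-S_{r-1}$ whenever $k\le r$ and $r\ge1$. For $-3\ell\le p\le j$, let $\pi(B,p)$ be the following choice of links.
\begin{itemize}
\item A chain state $c_k$ points to $g_k$ if $k\in B^+$, to $c_{k+1}$ if $k\ge p$ and $k\notin B^+$, and to $g_j$ if $k<p$.
\item The gates in $B$ are closed.
\item Every other gate uses its ordinary link to $g_j$ if $p=j$, and to $c_{p+1}$ if $p<j$.
\end{itemize}
I only use this notation when those links exist. Every state then leads to the input, so all values are positive. Working backwards from the input with Lemma~\ref{lem:gain}(i) gives
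\begin{equation}\label{eq:scores}
\sigma(c_k)=\begin{cases}X_k&k\ge p,\\ X-8\ell-k&k<p,\end{cases}
\qquad
\sigma(g_r)=\begin{cases}X_r+P_r&r\in B^+,\\ X-p-1&r\notin B^+.\end{cases}
\end{equation}

\begin{lem}\label{lem:offers}
Let $-3\ell\le p\le j$, and compute offers from the numbers in \eqref{eq:scores}.
\begin{enumerate}
\item[(i)] Each $c_k$ has a unique highest offer, and it is at most $X$. It comes from $g_k$ if $k\in B^+$, from $c_{k+1}$ if $k\ge p-1$ and $k\notin B^+$, and from $g_j$ if $k<p-1$.
\item[(ii)] At a gate, the ordinary link to $c_p$ (if present) offers $X-p\le X+3\ell$. Every other ordinary link offers at most $X-p-1$.
\item[(iii)] If $r\in B$, then $\sigma(g_r)\ge X+15\ell$. If $r\notin B^+$, then the slow link at $g_r$ has surplus at most $2w_r$.
\end{enumerate}
\end{lem}

\begin{proof}[\textbf{Proof of Lemma \ref{lem:offers}}]
Every link into $g_r$ has at most $-P_r$ points. So by \eqref{eq:w}, any link into $g_r$ with $r\notin B^+$ offers at most
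\begin{equation}\label{eq:open}
X+3\ell-P_r\ \le\ X-S_{r-1}-12\ell .
\end{equation}
\textbf{(i)} Links from $c_k$ only reach $g_r$ with $r\ge k$. So the bound in \eqref{eq:open} is below both $X_k$ and $X-8\ell-k$. A link to $g_r$ with $r\in B^+$ and $r>k$ offers $X_r-8\ell-k$, which is less than $X_k$. There are now three cases.

If $k\in B^+$, then $g_k$ offers $X_k$, while $c_{k+1}$ (if it exists) offers $X_k-w_k$. If $k\notin B^+$ and $k\ge p-1$, then $c_{k+1}$ offers $X_{k+1}=X_k$. If $k<p-1$, then $g_j$ offers $X-8\ell-k$. In this last case $c_{k+1}$ offers one less, and every other $r\in B^+$ has $X_r<X$.

\textbf{(ii)} A link to $c_k$ with $k\ge p$ offers $X_k-k$. This is $X-p$ when $k=p$, and at most $X-p-1$ otherwise. A link to $g_r$ with $r\in B^+$ offers $X_r-r-1\le X-j-1\le X-p-1$. A link to $c_k$ with $k<p$ has $k\ge-2\ell$, so it offers $X-8\ell-2k\le X-4\ell$. Both this and \eqref{eq:open} are below $X-\ell-2\le X-p-1$.

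\textbf{(iii)} If $r\in B$, then $X_r+P_r\ge X-S_{r-1}+P_r\ge X+15\ell$. Otherwise, since $\sigma(c_{r+1})\le X$, the surplus is at most $w_r+P_r+p+1\le2w_r-15\ell+\ell+2$.
\end{proof}

\begin{lem}\label{lem:count}
Suppose the input has a constant value $z>0$, exits always have negative gain, and the counter is at $\pi(B,j)$.
\begin{enumerate}
\item[(i)] Suppose some gate is open, and let $g_i$ be the lowest. Then Howard's rule moves through $\pi(B,p)$ for $p=j,j-1,\dots,-\ell-i-1$. In the next step $g_i$ closes, and no other gate opens or closes. One step later the counter is at $\pi(B',i)$, where $B'=(B\setminus\{1,\dots,i-1\})\cup\{i\}$.
\item[(ii)] If every gate is closed, then every gate stays closed.
\end{enumerate}
\end{lem}

\begin{proof}[\textbf{Proof of Lemma \ref{lem:count}}]
\textbf{Waiting.} Consider a step from $\pi(B,p)$, and apply Lemmas~\ref{lem:gain} and~\ref{lem:offers}. Chain states choose the links prescribed for $p-1$. Closed gates stay closed, because their scores exceed every ordinary offer. An open gate that has an ordinary link to $c_p$ takes it, because it is the best ordinary link and has surplus $1$.

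If $p\ge-\ell-i$, then every open gate has this link, so the next policy is $\pi(B,p-1)$. If no gate is open, then $p$ falls to $-3\ell$ and nothing changes after that. This proves (ii).

\textbf{Closing.} Now let $p=-\ell-i-1$, and note that $p-1\ge-3\ell$. Open gates above $g_i$ still have a link to $c_p$, and take it. But $g_i$ does not, so none of its ordinary links has positive gain. All gates below $g_i$ are closed, so $X_{i+1}=X-S_{i-1}$. The slow link at $g_i$ therefore offers $X'+P_i$, where by \eqref{eq:w}
\begin{equation}\label{eq:next}
X'=X-S_{i-1}+w_i=X+S_{i-1}/\ell+30\ell .
\end{equation}
This offer exceeds $\sigma(g_i)\le X+3\ell$, so $g_i$ closes. Note that $X'=\sum_{r\in B'}w_r$.

\textbf{Resetting.} At this point no other state points to $g_i$. So $g_i$ has score $X'+P_i$, and all other scores are given by \eqref{eq:scores} for $B$ and $p-1$. Lemma~\ref{lem:offers} therefore still describes every offer that does not come from $g_i$. Take the states in turn.
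\begin{itemize}
\item A chain state $c_k$ with $k>i$ has no link to $g_i$, and keeps its link.
\item A chain state $c_k$ with $k\le i$ is offered at least $X'-9\ell>X$ by $g_i$, and switches to it.
\item Every gate other than $g_i$ is offered $X'-i-1>X+3\ell+1$ by $g_i$. This is its unique best ordinary offer. At an open gate the surplus is at least $1$, so the gate takes it by Lemma~\ref{lem:gain}(iii).
\item A closed gate $g_r$ with $r<i$ has score $X-S_{r-1}+P_r=X+S_{r-1}/\ell+15\ell$. By \eqref{eq:next} this is at most $X'-15\ell$. So it also takes the link to $g_i$.
\item A closed gate $g_r$ with $r>i$ has score $X_r+P_r\ge X'-S_{r-1}+P_r>X'$, so it stays closed. So does $g_i$, whose score exceeds $X+3\ell$.
\end{itemize}
The result is $\pi(B',i)$.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{prop:howard}}]
\textbf{One counter.} The map $B\mapsto B'$ adds one in binary. So under the assumptions of Lemma~\ref{lem:count}, a counter that starts at $\pi(\emptyset,\ell+1)$ first closes $g_\ell$ during its $2^{\ell-1}$th addition. In each addition, more than $\ell$ steps pass before a gate closes. So by \eqref{eq:ell}, the number of steps before $g_\ell$ closes is at least
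\begin{equation}\label{eq:time}
\ell\,2^{\ell-1}>\frac{H}{7200\,\ell}\ge\frac{H}{7200\,L}.
\end{equation}
From then on $g_\ell$ stays closed, with score $w_\ell+P_\ell$. Before then its score is at most $S_{\ell-1}+3\ell<P_\ell$. Now $\phi(g_\ell)=1+(1+1/\ell)w_\ell+P_\ell$. So the value of $g_\ell$ is below $z\theta_0$ before it closes, and equals $z\theta_1$ afterwards, where
\[
\theta_1=\beta^{1+w_\ell/\ell},\qquad\theta_0=\theta_1\beta^{w_\ell}.
\]
Let $q=\gamma(\theta_1-\theta_0)$. By \eqref{eq:range}, and since $1+w_\ell/\ell\le w_\ell$,
\[
1>q\ge\gamma\,e^{-1/2}(1-e^{-1/30})>1/60 .
\]

\textbf{Counters in series.} Take $M$ copies of the counter, numbered $h=1,\dots,M$, and let $z_h=q^{h-1}$. Fix $\delta>0$ smaller than the weight of every link into the input. Every exit in copy $h$ has reward $\delta z_h$. The input of copy $1$ has reward $1$ and no weights. The input of copy $h+1$ has reward $-\gamma z_h\theta_0$ and puts weight $\gamma$ on the gate $g_\ell$ of copy $h$. The initial policy uses every exit.

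Suppose copy $h$ is using all of its exits. Then its chain states and gates have value $\delta z_h$, so every link that does not lead to the input has negative gain. If the input has negative value, then links to the input have negative gain too, and the copy does not move. If instead the input has value $z_h$, then each chain state and gate switches to its one link into the input. This is the policy $\pi(\emptyset,\ell+1)$. All values in the copy then exceed $\delta z_h$. By Remark~\ref{rem:switch}, its exits have negative gain from then on.

The input of copy $1$ always has value $z_1$. Suppose that the input of copy $h$ is negative before some time $\tau_h$, and equals $z_h$ from $\tau_h$ onwards. Then Lemma~\ref{lem:count} applies to copy $h$ from time $\tau_h+1$. Let $\tau_{h+1}$ be the first time at which its gate $g_\ell$ is closed. The value of that gate is below $z_h\theta_0$ before $\tau_{h+1}$, where Remark~\ref{rem:switch} covers the period in which the copy was idle. It equals $z_h\theta_1$ from $\tau_{h+1}$ onwards. So the input of copy $h+1$ is negative before $\tau_{h+1}$, and equals $z_{h+1}$ from then on.

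By induction and \eqref{eq:time}, $\tau_{M+1}>MH/(7200L)$. At any earlier time, the gate $g_\ell$ of copy $M$ is below its eventual value by more than $z_M(\theta_1-\theta_0)\ge q^M>60^{-M}$.

\textbf{Size.} A copy has $5\ell+3$ states. Each of its $4\ell+2$ chain states has at most $\ell+3$ actions, and each gate has at most $4\ell+4$. With the input, this is at most $8\ell^2+18\ell+7$ actions. Since $\ell\ge2$, the whole MDP, including the absorbing state, has at most $7M\ell$ states and $20M\ell^2$ actions. All rewards lie in $[-1,1]$.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{cor:howard}}]
The upper bound is \eqref{eq:upperH}. For the lower bound, apply Proposition~\ref{prop:howard} with $M=\lfloor m/(20L^2)\rfloor\ge m/(40L^2)$. For the last claim, take $M=1$ and let $H\to\infty$.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{prop:dantzig}}]
This proof does not use the counter or its notation.

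\textbf{Parameters.} Let $k$ be the largest positive integer with $5\cdot2^k\le H$, or $k=0$ if there is none. Then $H/10<2^k\le H$. Let $f=\lceil n/8\rceil$ and $M=\lceil m/4\rceil$. Set $\mu_i=(5\cdot2^{i-1}-3)(1-\gamma)$ for $1\le i\le k$, and $\mu_{k+1}=\gamma$. Using $\gamma=(H-1)(1-\gamma)$, and $\gamma>1/2$ when $k=0$, we have
\begin{equation}\label{eq:mu}
\mu_1>1-\gamma,\qquad\mu_{i+1}>2(\mu_i+1-\gamma)\quad\text{for }1\le i\le k .
\end{equation}
In particular $\mu_i\le\gamma$ for all $i$. So $\kappa_i=\mu_i/(\mu_i+1-\gamma)$ is also at most $\gamma$. Finally, for $0\le j\le M+1$ let
\[
\omega_j=(1-\gamma)(1-\rho)^{j-M-1},
\]
where $\rho\in(0,1)$ is small enough that $\omega_0(1+\rho)<\mu_1$. This is possible by \eqref{eq:mu}, and gives $1-\gamma\le\omega_j<1$.

\textbf{Construction.} There are two \emph{drivers}, $x_0$ and $y_0$. They share actions $0,\dots,M+1$, with the even ones belonging to $x_0$ and the odd ones to $y_0$. Action $j$ has reward $-\omega_j\rho^j$ and puts weight $1-\omega_j$ on its own state. So a driver using action $j$ has value $-\rho^j$. All other rewards are zero.

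A \emph{chooser} at level $i\in\{1,\dots,k+1\}$ has two actions. Both put weight $\gamma-\mu_i$ on the chooser itself. One puts weight $\mu_i$ on $x_{i-1}$, and the other puts weight $\mu_i$ on $y_{i-1}$. Each level $i\le k$ has one chooser, $x_i$. It also has a state $y_i$, whose only action puts weight $\kappa_i/2$ on each of $x_{i-1}$ and $y_{i-1}$. Level $k+1$ consists of $f$ choosers, the \emph{followers}.

There are $2k+f+3$ states and $M+3k+2f+3$ actions. Since $k\le n/20$ and $m\ge n>20$, these are at most $n$ and $m$ respectively.

\textbf{Gains of choosers.} Let $d_i=v(x_i)-v(y_i)$ for $0\le i\le k$. The drivers use different actions, so $d_0\ne0$. The value of a chooser at level $i$ is $\kappa_i$ times the value of the state it points to. Hence
\begin{equation}\label{eq:gap}
d_i=\pm\,\kappa_i\,d_{i-1}/2\qquad\text{for }1\le i\le k,
\end{equation}
with a plus sign if $x_i$ points to $x_{i-1}$, and a minus sign otherwise.

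Call a chooser \emph{right} if it points to the more valuable of its two options, and \emph{wrong} otherwise. A right chooser has no positive gain. A wrong chooser at level $i$ has gain $\mu_i|d_{i-1}|$. By \eqref{eq:mu} and \eqref{eq:gap},
\[
\mu_{i+1}|d_i|=\frac{\mu_{i+1}}{2(\mu_i+1-\gamma)}\,\mu_i|d_{i-1}|>\mu_i|d_{i-1}| .
\]
So among wrong choosers, a higher level means a strictly higher gain.

\textbf{Gains of drivers.} Suppose the drivers use actions $j$ and $j+1$, so that $|d_0|=\rho^j(1-\rho)$. Replacing action $j'$ by action $h$ at the same driver has gain $\omega_h(\rho^{j'}-\rho^h)$. If $j=M$, no driver action has positive gain. If $j<M$, then action $j+2$ has gain
\[
\omega_{j+2}\,\rho^j(1-\rho^2)=\omega_{j+2}(1+\rho)|d_0|<\mu_1|d_0| .
\]
Any other driver action with positive gain has $h\ge j+3$. Its gain is below $\omega_{j+3}\rho^j=\omega_{j+2}\rho^j(1-\rho)$, which is smaller still. So a driver only switches when every chooser is right, and then action $j$ is replaced by action $j+2$. This reverses the sign of $d_0$.

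\textbf{Counting.} Define $T_{k+1}=f$ and $T_i=2T_{i+1}+1$. I claim that if every chooser at level $i$ or above is wrong, then the next $T_i$ steps involve only those choosers and leave them all right.

For $i=k+1$ this holds because a follower's switch affects no other state. For $i\le k$, the first $T_{i+1}$ steps correct the higher levels, by induction. They do not affect $x_i$, which then has the largest gain and switches. By \eqref{eq:gap} this reverses the signs of $d_i,\dots,d_k$, so every chooser above level $i$ is wrong again. A further $T_{i+1}$ steps correct them. This proves the claim.

Start with the drivers using actions $0$ and $1$, and set the choosers to be right, from level $1$ upwards. The drivers make $M$ switches. Each one reverses the signs of $d_0,\dots,d_k$, and so makes every chooser wrong. It is therefore followed by $T_1\ge2^kf$ other steps. The total is at least $M\,2^kf\ge(m/4)(H/10)(n/8)=nmH/320$.
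\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{prop:impatient}}]
Let $u=v^*-v^\pi\ge0$ and $E=\|u\|_\infty$. For an action $a$ at state $s$, let $\alpha_a=v^*(s)-r_a-W_av^*\ge0$. This does not depend on $\pi$. The gain of $a$ is
\begin{equation}\label{eq:regret}
u(s)-\alpha_a-W_au .
\end{equation}
An action of an optimal policy has $\alpha_a=0$. Taking one at a state where $u(s)=E$ shows that the largest gain is at least $(1-\gamma)E$.

Suppose Dantzig's rule now drops action $b$ at state $s$. Since $b$ was in use, its gain was zero, so $u(s)=\alpha_b+W_bu\le\alpha_b+\gamma E$. By Remark~\ref{rem:switch}, the step reduces $u(s)$ by at least $(1-\gamma)E$. As $\gamma\le1/2$, we have $u(s)\le\alpha_b$ after this step, and hence after every later step. By \eqref{eq:regret}, $b$ never has positive gain again. So each step drops a different action, and none of these is among the $n$ actions of the final policy.
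\end{proof}

\end{document}
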